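\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sup}{\mathcal{S}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\title{Beating One Half in Choice-Based Matching Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study revenue maximization in sequential two-sided matching markets, with Multinomial Logit choices on both sides and arbitrary pairwise rewards. The best known approximation ratio is $1/2$, in the \emph{inclusive} model as well as in the \emph{customized} model, and Nissim, Segev, and Torrico asked whether any algorithm can exceed it. We show that $1/2$ is not the limit in either model: there are randomized polynomial-time algorithms with ratio $0.51$ for the inclusive model and $0.54$ for the customized model. Both round a configuration relaxation that records the total preference weight of every menu. The main ingredient is a contention resolution scheme for the Multinomial Logit choice polytope, whose shortfall is large only on requests for light menus that the relaxation rarely uses. We compensate for these requests by inexpensive standing offers.
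\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

On platforms for freelance work, lodging, or carpooling, a match requires the consent of both parties. The platform can only decide who sees whom, and these decisions interact on both sides of the market. Adding a supplier to a customer's menu draws that customer away from other suppliers, and each additional applicant competes with those the supplier already has.

\paragraph{Algorithmic work on matching markets.} \citet{Ashlagi} formulated this menu design problem with the objective of maximizing the number of matches. \citet{Torrico} obtained a $(1-\frac1e)$-approximation when rewards depend only on the supplier. Once rewards depend on the pair, the submodularity behind that result disappears. Three recent papers study this general case, and all of them arrive at the ratio $\frac12$ \citep{NST,AE,EH}.

\paragraph{Informal contributions.} We exceed $\frac12$ in both models of \citet{NST}, with no assumption on rewards or preference weights. Their relaxation loses a factor of $2$ already with one supplier, so we need a different relaxation, and also a different way of rounding.

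\subsection{Model description}\label{subsec:model}

There is a set $\C$ of $n$ customers and a set $\Sup$ of $m$ suppliers. Each pair $(i,j)$ has a reward $r_{ij}\ge0$ and preference weights $u_{ij},w_{ij}\ge0$. We write $\hat u_{ij}=\frac{u_{ij}}{1+u_{ij}}$ and $\hat w_{ij}=\frac{w_{ij}}{1+w_{ij}}$. All choices follow the Multinomial Logit (MNL) model, with an outside option of weight $1$.

\paragraph{Step 1: Customer choices.} The platform fixes a menu $M_i\subseteq\Sup$ for every customer. Independently of the others, customer $i$ selects $j\in M_i$ with probability $u_{ij}/(1+\sum_{k\in M_i}u_{ik})$. The customers who select $j$ form her \emph{backlog} $C_j$.

\paragraph{Step 2: Supplier choices.} Supplier $j$ is shown a set $T\subseteq C_j$, and picks $i\in T$ with probability $w_{ij}/(1+\sum_{k\in T}w_{kj})$, in which case the platform earns $r_{ij}$. In the \emph{inclusive} model, $T=C_j$. In the \emph{customized} model, $T$ is a subset of $C_j$ with maximum expected reward. In either model, $f_j(C_j)$ denotes the expected reward of this step.

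\paragraph{Objective.} We seek menus that maximize $\sum_j\E[f_j(C_j)]$. The optimal value of the model under discussion is denoted by $\opt$.

\subsection{Previous work and open questions}

\paragraph{Reaching one half.} The first version of \citet{NST} gave ratios of $\frac13$ for the customized model and $\frac{10}{539}-\eps$ for the inclusive model. \citet{AE} obtained $\frac12-\eps$ for the customized model, even against adaptive policies. The revised version of \citet{NST} attains $\frac12$ in both models. Concurrently, \citet{EH} obtained $\frac12$ against adaptive policies and under cardinality constraints.

\paragraph{The barrier.} These guarantees are tight for their benchmarks. \citet{NST} show that their linear program can be twice the optimum, and that the customized optimum can be twice the inclusive one. Moreover, the customized reward function has correlation gap $2$ \citep{AE,EH}. Replacing a distribution over backlogs by independent arrivals with the same marginals can therefore lose half of the reward. In their conclusions, \citet{NST} ask whether a different approach gives a better ratio, or whether $\frac12$ is best possible.

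\subsection{Main contributions}

\paragraph{Main result 1: The inclusive model.} The following theorem is proved in Section~\ref{subsec:inclusive}.

\begin{theorem}\label{thm:inc}
In the inclusive model, a randomized polynomial-time algorithm computes menus with expected reward at least $0.51\cdot\opt$.
\end{theorem}

The benchmark here is the inclusive optimum. This is unavoidable: by the factor-$2$ gap between the models, inclusive menus cannot guarantee more than half of the customized optimum.

\paragraph{Main result 2: The customized model.} In Section~\ref{subsec:customized}, we use the platform's ability to filter backlogs to obtain a larger constant.

\begin{theorem}\label{thm:cust}
In the customized model, a randomized polynomial-time algorithm computes menus with expected reward at least $0.54\cdot\opt$.
\end{theorem}

When all nonzero customer weights are large, the same method approaches $1-\frac1e$ in both models (Corollary~\ref{cor:large}). We do not reach $1-\frac1e$ in general.

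\paragraph{Technical overview.} In our relaxation, each supplier has a distribution over \emph{configurations}. A configuration specifies the customers on whose menus she wishes to appear, along with the total weight of each of these menus. Every supplier samples one configuration, which avoids the loss from passing to marginals.

Each customer then receives conflicting requests. A request for a light menu can be granted only if she takes the outside option with high probability, whereas a request for a heavy menu may claim almost all of her choice probability. Our contention resolution scheme serves requests for heavy menus at a rate above $\frac12$, and may leave a \emph{deficit} on light ones. However, a large deficit implies that the relaxation rarely uses light menus at that customer. It is then cheap to give the affected suppliers a \emph{standing offer}, equal to a large multiple of their average request. Since suppliers also choose by MNL, a threshold rule turns these offers into enough reward to cover the deficits.

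\subsection{Related work}

\paragraph{Configuration relaxations.} Sampling a configuration for each agent and resolving conflicts item by item is the standard route to $1-\frac1e$ for fractionally subadditive valuations \citep{DS,Feige,FV}. The first phase of our scheme adapts the exponential attenuation used in random-order contention resolution \citep{LS}. Relaxations over distributions of backlogs appear in \citet{EHT} and \citet{AE}. Ours is over distributions of arrival probabilities, so the customers' own choices remain independent within each configuration.

\paragraph{MNL choice with random availability.} The threshold rule of Lemma~\ref{lem:threshold} comes from \citet{NST} and \citet{EH}; see also \citet{GHPZ}. With one supplier, the inclusive model is the click-based MNL model, for which \citet{AFSZ} give an approximation scheme. To solve our relaxation in the customized model, we approximate a step function by a short sum of exponentials, following \citet{LD}.

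\section{A Configuration Relaxation}\label{sec:relaxation}

Section~\ref{subsec:prelim} collects the facts about MNL choice that we need. Section~\ref{subsec:lp} presents the relaxation.

\subsection{Preliminaries}\label{subsec:prelim}

We scale rewards so that $\max_{i,j}\hat u_{ij}\hat w_{ij}r_{ij}=1$; if this maximum is zero, all menus are optimal. Offering only the maximizing pair shows that $\opt\ge1$. Throughout, $\eps>0$ is a sufficiently small constant with $1/\eps$ integral.

\paragraph{From menus to probabilities.} The choice polytope of customer $i$ is
\[
P_i=\Big\{x\in\mathbb{R}_+^{\Sup}:\ x_j\le u_{ij}\Big(1-\sum_k x_k\Big)\ \text{ for all } j\Big\}.
\]
For $x\in[0,1]^{\C}$, let $C^x$ contain each customer $i$ independently with probability $x_i$, and let $F_j(x)=\E[f_j(C^x)]$. We use the following known fact \citep{Topaloglu,GRS}; see \citet[Sec.~3.1]{NST}. Given a matrix $x$ with $x_{i\cdot}\in P_i$ for all $i$, one can sample in polynomial time menus whose expected reward is $\sum_jF_j(x_{\cdot j})$. Our algorithms therefore only need to output such a matrix.

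\paragraph{A linear lower bound.} Fix a supplier $j$. For a backlog $C$, let $T(C)$ be the set shown to her, with ties broken in a fixed way. Let $\pi_i(C)$ and $\pi_0(C)$ be the probabilities that she picks customer $i$ and the outside option, respectively. Define $\phi_{ij}(x)=\E[\pi_i(C^x\cup\{i\})]$. Then $\phi_{ij}(x)\le\hat w_{ij}$ and $F_j(x)=\sum_ix_i\phi_{ij}(x)r_{ij}$.

\begin{lemma}\label{lem:linear}
In both models, $F_j(x')\ge\sum_ix'_i\phi_{ij}(x)r_{ij}$ whenever $0\le x'\le x$.
\end{lemma}
\begin{proof}
Obtain $C^{x'}$ from $C^x$ by keeping each member $i$ with probability $x'_i/x_i$, and show the set $T(C^x)\cap C^{x'}$. In the inclusive model, this set is all of $C^{x'}$, as required. Every kept customer $i$ is picked with probability at least $\pi_i(C^x)$.
\end{proof}

\paragraph{The threshold rule.} We need the threshold argument of \citet{NST} in the following form.

\begin{lemma}\label{lem:threshold}
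Let $(v_k,p_k)$ be finitely many independent, finitely supported random pairs of nonnegative weights and rewards. Let $\tilde v_k=\frac{v_k}{1+v_k}$; if the $k$-th pair is deterministic, $\tilde v_k$ may instead be any number in $[0,v_k]$. Let $\tau$ be the unique solution of $\tau=\sum_k\E[\tilde v_k(p_k-\tau)^+]$. Then offering $\{k:p_k>\tau\}$ under the MNL model earns at least $\tau$ in expectation.
\end{lemma}
\begin{proof}
Let $W$ be the total offered weight, and let $W_{-k}$ exclude alternative $k$. The MNL reward minus $\tau$ equals $(\sum_kv_k(p_k-\tau)^+-\tau)/(1+W)$. It therefore suffices to show that
\[
\E\Big[\frac{v_k(p_k-\tau)^+}{1+W}\Big]\ \ge\ \E[\tilde v_k(p_k-\tau)^+]\cdot\E\Big[\frac1{1+W}\Big]\qquad\text{for every }k.
\]
This is immediate for a deterministic pair. Otherwise, use $1+W\le(1+v_k)(1+W_{-k})$, the independence of $W_{-k}$ from $(v_k,p_k)$, and $W_{-k}\le W$.
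\end{proof}

\subsection{The relaxation}\label{subsec:lp}

\paragraph{Levels and configurations.} Let $u_{\min}$ be the smallest positive customer weight. The set $\Y$ of \emph{levels} consists of the numbers $u_{\min}(1+\eps)^k$, $k=0,1,\ldots$, up to the first one that exceeds $\sum_{i,j}u_{ij}$. A level stands for the total weight of a menu.

A \emph{configuration} $A$ of supplier $j$ assigns to each customer $i$ either a level $A_i\ge u_{ij}$, called a \emph{request}, or the symbol $\bot$. Its arrival probabilities are $x^A_i=u_{ij}/(1+A_i)$, with $x^A_i=0$ when $A_i=\bot$. Since $x_i^A\le\hat u_{ij}$, we have $x^A_i\hat w_{ij}r_{ij}\le1$.

\paragraph{The linear program.} Each supplier $j$ chooses a distribution $\lambda_j$ over her configurations, and each customer $i$ chooses a distribution $\nu_i$ over levels. Writing $q_{ijy}=\sum_{A:A_i=y}\lambda_{jA}$ and $V_j=\sum_A\lambda_{jA}F_j(x^A)$, the relaxation is
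\begin{equation}\label{lp}\tag{CLP}
\begin{array}{lll}
\max & \displaystyle\sum_{j}V_j\\[2mm]
\text{s.t.} & q_{ijy}\le\nu_{iy} & \forall\, i\in\C,\ j\in\Sup,\ y\in\Y\\[1mm]
& \displaystyle\sum_ju_{ij}q_{ijy}\le y\,\nu_{iy}\qquad & \forall\, i\in\C,\ y\in\Y.
\end{array}
\end{equation}

\begin{lemma}\label{lem:solve}
In both models and for every fixed $\eps$, one can compute in polynomial time a feasible solution of \eqref{lp} with polynomial support and $\sum_jV_j\ge(1-O(\eps))\cdot\opt$.
\end{lemma}

The proof is given in Appendix~\ref{app:solve}. For the rest of the paper, $(\lambda,\nu)$ denotes this solution.

\section{Contention Resolution for an MNL Customer}\label{sec:crs}

In this section, we show how one customer can serve independently sampled requests. Section~\ref{subsec:crs_statement} states the guarantee, Section~\ref{subsec:crs_scheme} constructs the scheme, and Section~\ref{subsec:crs_deficit} bounds its deficits. We fix a customer $i$ and mostly omit her index.

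\subsection{The guarantee}\label{subsec:crs_statement}

The scheme has parameters $\gamma\in(0,1]$ and $K>0$. Let
\[
c=\frac K{K+1},\qquad \sigma=1-e^{-\gamma},\qquad
\psi(\theta)=\frac{e^{-\gamma\theta}-e^{-\gamma}}{1-\theta}-\gamma e^{-\gamma}-\frac\gamma K\Big(1+\frac\theta2\Big).
\]
The first term of $\psi$ equals $\gamma\int_0^1e^{-\gamma(1-s+s\theta)}\,\mathrm ds$, so $\psi$ is convex and decreasing on $[0,1)$.

Independently, each supplier $j$ is \emph{active} with probability $\gamma$, in which case she samples a configuration $A^j\sim\lambda_j$. If she thereby makes a request to our customer, let $y_j$ be its level and let $X_j=u_j/(1+y_j)$. Otherwise, let $X_j=0$. She also announces a price $p_j\ge0$, which may be any function of her own sample. The customer's allocation is an optimal solution of
\begin{equation}\label{alloc}\tag{A$_i$}
\max\Big\{\sum_jp_jY_j:\ 0\le Y\le X,\ \ Y\in P_i,\ \ \sum_jY_j\le c\Big\}.
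\end{equation}

\begin{lemma}\label{lem:crs}
From $\nu$ alone, one can compute deficits $\delta_y\ge0$, which vanish when $\nu_y=0$, with the following properties. Let $N=\sum_{y:\delta_y>0}\frac{\nu_y}{1+y}$.
\begin{enumerate}
\item The expected optimal value of \eqref{alloc} is at least $\frac c\gamma\,\E\big[\sum_jp_jX_j(\sigma-\delta_{y_j})\big]$.
\item If $\delta_y>0$, then $y<K$ and $\delta_y+\gamma\sigma N\le\psi(y/K)$.
\end{enumerate}
\end{lemma}

We treat exponentials as exactly computable. Finite precision suffices, since rounding the deficits down by at most $\eps$ preserves item~2 and costs $O(\eps)$ in our ratios.

\subsection{A two-phase scheme}\label{subsec:crs_scheme}

\paragraph{Service rates.} Let $\theta_y=\min\{1,y/K\}$. Define $\ell>0$ and $h_y$ by
\begin{equation}\label{eq:ell}
\ell+\sum_y\nu_y\frac y{1+y}h_y=\sum_y\nu_ye^{-\gamma\theta_y},\qquad
h_y=\min\big\{\gamma(1-\theta_y)\ell,\ e^{-\gamma\theta_y}-e^{-\gamma}\big\}.
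\end{equation}
The left-hand side is a continuous, piecewise linear function of $\ell$ that increases strictly from $0$ to $\infty$, so the solution exists and is unique. Set
\[
\omega_y=\frac{h_y}{\gamma\ell}\le1-\theta_y,\qquad
a_y=\frac{1+y}y\big(1-e^{-\gamma\theta_y}\big)+h_y,
\]
and let $\delta_y=(\sigma-a_y)^+$ whenever $\nu_y>0$. Levels with $\nu_y=0$ are never requested. To prove item~1, it suffices to construct a feasible solution $Y$ of \eqref{alloc} with
\begin{equation}\label{eq:goal}
\E\Big[\sum_jp_jY_j\Big]\ \ge\ \frac c\gamma\,\E\Big[\sum_jp_jX_ja_{y_j}\Big].
\end{equation}

For $t\in[0,1]$, define $g_j(t)=\gamma\sum_yq_{jy}\frac{u_j}y\one\{t\le\theta_y\}$. The second constraint of \eqref{lp} gives
\begin{equation}\label{eq:rate}
\sum_{j\in\Sup}g_j(t)\ \le\ \gamma\sum_y\nu_y\one\{t\le\theta_y\}\ \le\ \gamma.
\end{equation}
Let $g_0=\gamma-\sum_{j\in\Sup}g_j\ge0$, and let $H_j(t)=\int_0^tg_j$ for $j\in\Sup\cup\{0\}$. The functions $H_j$ sum to $\gamma t$. The following experiment, used only in the analysis, produces a random vector $Z\in\mathbb R_+^{\Sup}$.

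\paragraph{Phase 1.} Draw an independent deadline $T\in[0,1]$ with $\Pr[T>t]=e^{-H_0(t)}$ for $t<1$. Each requesting supplier $j$ draws a uniform time $U_j\in[0,1]$. If $U_j\le\theta_{y_j}$, she makes a \emph{claim} at time $U_j$ with probability $\frac{u_j}{y_j}e^{-H_j(U_j)}$. If there is a claim before $T$, the earliest claimant $j$ receives $Z_j=1$, all other coordinates are zero, and the experiment ends.

\paragraph{Phase 2.} Otherwise, each requesting supplier with $U_j>1-\omega_{y_j}$ is \emph{admitted} independently with probability $e^{-H_j(T)}$. Such a supplier has made no claim, since $1-\omega_y\ge\theta_y$. She is given the weight
\[
v_j=\frac{X_j}{1-X_j}=\frac{u_j}{1+y_j-u_j}\le u_j.
\]
Let $\tau$ solve $\tau=\E[\sum_j\omega_{y_j}X_j(p_j-\tau)^+]$. We let $Z$ be the vector of MNL choice probabilities, under the weights $v$, when the admitted suppliers with $p_j>\tau$ are offered.

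\medskip
Finally, let $Y$ be $c$ times the expectation of $Z$ conditional on the suppliers' samples.

\paragraph{Feasibility.} Fix the samples. Write $Y=Y'+Y''$ according to the two phases, and let $\xi$ be the conditional probability of reaching phase~2. Clearly $\sum_jY_j\le c$ and $\sum_jY'_j=c(1-\xi)$. For a supplier $j$ requesting level $y$,
\[
Y'_j\le c\,\theta_y\frac{u_j}y\le\frac{c\,u_j}K=(1-c)u_j,\qquad
Y''_j\le u_j\Big(c\xi-\sum_kY''_k\Big).
\]
The second bound holds because $Z_j\le u_j(1-\sum_kZ_k)$ in phase~2. Adding the two bounds gives $Y_j\le u_j(1-\sum_kY_k)$, so $Y\in P_i$. In phase~2 we also have $Z_j\le\frac{v_j}{1+v_j}=X_j$. Hence
\[
Y_j\ \le\ cX_j\Big(\theta_y\frac{1+y}y+\omega_y\Big)\ \le\ cX_j\Big(1+\frac{\theta_y}y\Big)\ \le\ cX_j\Big(1+\frac1K\Big)=X_j.
\]

\paragraph{The value of phase 1.} Unconditionally, the claim time of supplier $j$ has density $g_j(t)e^{-H_j(t)}$. She therefore makes no claim by time $t$ with probability exactly $e^{-H_j(t)}$. Given her sample and $U_j=t\le\theta_{y_j}$, she wins phase~1 with probability
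\[
\frac{u_j}{y_j}\prod_{k\in\Sup\cup\{0\}}e^{-H_k(t)}=X_j\frac{1+y_j}{y_j}e^{-\gamma t}.
\]
Integrating over $t$, phase~1 contributes $\frac1\gamma\E[\sum_jp_jX_j(a_{y_j}-h_{y_j})]$ to $\E[\sum_jp_jZ_j]$.

\paragraph{The value of phase 2.} By \eqref{eq:rate}, phase~2 is reached with probability
\begin{equation}\label{eq:reach}
1-\int_0^1\sum_{j\in\Sup}g_j(t)e^{-\gamma t}\,\mathrm dt\ \ge\ \sum_y\nu_ye^{-\gamma\theta_y}.
\end{equation}
Condition on $T=t$ and on reaching phase~2. This imposes on each supplier $j$ a separate event of probability $e^{-H_j(t)}$, so the suppliers remain independent. Consider a sample of $j$ that requests level $y$ and has prior probability $z$. The conditional probability that she has this sample and is admitted is $z\omega_ye^{-H_j(t)}/e^{-H_j(t)}=z\omega_y$. Lemma~\ref{lem:threshold}, with weight zero for suppliers who are not admitted, now shows that the conditional expectation of $\sum_jp_jZ_j$ is at least $\tau$.

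By its definition, $\tau\cdot(1+\E[\sum_j\omega_{y_j}X_j])\ge\E[\sum_j\omega_{y_j}X_jp_j]$. Moreover, by \eqref{lp} and \eqref{eq:ell},
\[
1+\E\Big[\sum_j\omega_{y_j}X_j\Big]\ \le\ 1+\gamma\sum_y\nu_y\frac y{1+y}\omega_y\ =\ \frac1\ell\sum_y\nu_ye^{-\gamma\theta_y}.
\]
Together with \eqref{eq:reach}, this shows that phase~2 contributes at least
\[
\ell\,\E\Big[\sum_j\omega_{y_j}X_jp_j\Big]=\frac1\gamma\E\Big[\sum_jp_jX_jh_{y_j}\Big].
\]
Adding the two phases and multiplying by $c$ proves \eqref{eq:goal}, and hence item~1.

\subsection{Bounding the deficits}\label{subsec:crs_deficit}

By \eqref{eq:ell}, we have $\ell-e^{-\gamma}=\sum_y\nu_yk_y$, where
\[
k_y=e^{-\gamma\theta_y}-e^{-\gamma}-\frac y{1+y}h_y=\sigma-\frac y{1+y}a_y.
\]
The first expression shows that $k_y\ge0$. The second shows that $k_y\ge\frac\sigma{1+y}$ when $\delta_y>0$. Consequently,
\begin{equation}\label{eq:ell_lower}
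\ell\ \ge\ e^{-\gamma}+\sigma N.
\end{equation}
Now suppose that $\delta_y>0$, and write $\theta=\theta_y$. Then
\[
\delta_y=e^{-\gamma\theta}-e^{-\gamma}-h_y-\frac{1-e^{-\gamma\theta}}y.
\]
Positivity forces $\theta<1$, so that $y=K\theta$, and it also forces $h_y=\gamma(1-\theta)\ell$. Furthermore,
\[
\frac{1-e^{-\gamma\theta}}{K\theta}\ \ge\ \frac\gamma K\Big(1-\frac\theta2\Big)\ \ge\ \frac\gamma K(1-\theta)\Big(1+\frac\theta2\Big).
\]
With \eqref{eq:ell_lower}, we obtain $0<\delta_y\le(1-\theta)(\psi(\theta)-\gamma\sigma N)$. This implies item~2 and completes the proof of Lemma~\ref{lem:crs}.\qed

\section{Main Algorithms}\label{sec:algorithms}

Section~\ref{subsec:standing} introduces the standing offers that compensate for deficits. Sections~\ref{subsec:inclusive} and~\ref{subsec:customized} prove Theorems~\ref{thm:inc} and~\ref{thm:cust}, and Section~\ref{subsec:related} treats large customer weights. We restore the customer index, writing $\delta_{iy}$, $N_i$, $X_{ij}$, $Y_{ij}$, and $p_{ij}$.

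\subsection{Prices and standing offers}\label{subsec:standing}

\paragraph{Match probabilities.} Let $\mu_{ijy}=\sum_{A:A_i=y}\lambda_{jA}\,x^A_i\phi_{ij}(x^A)$. In the relaxation, this is the probability that $j$ requests $i$ at level $y$ and is matched to her. Thus
\[
V_j=\sum_{i,y}\mu_{ijy}r_{ij},\qquad Q_j:=\sum_{i,y}\mu_{ijy}\le1.
\]

\paragraph{Prices.} An active supplier will announce $p_{ij}=\phi_{ij}(x^{A^j})\,\bar r_{ij}$, for fixed numbers $\bar r_{ij}\in[0,r_{ij}]$. If $Y_{i\cdot}$ solves \eqref{alloc} for every $i$, then Lemma~\ref{lem:crs} gives
\begin{equation}\label{eq:served}
\E\Big[\sum_{i,j}p_{ij}Y_{ij}\Big]\ \ge\ c\sum_{i,j,y}\mu_{ijy}\bar r_{ij}(\sigma-\delta_{iy}).
\end{equation}
The algorithm estimates each price by averaging $(nm/\eps)^2$ simulations. Each simulated value lies in $[0,\hat w_{ij}r_{ij}]$, so the estimates $\tilde p_{ij}$ satisfy $\E[\sum_{i,j}X_{ij}|\tilde p_{ij}-p_{ij}|]\le\eps$. Optimizing with these estimates lowers the left-hand side of \eqref{eq:served} by at most $\eps\le\eps\cdot\opt$. We leave this term out of the calculations below.

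\paragraph{Standing offers.} Given multipliers $b_{iy}\ge0$, the standing offer of customer $i$ to supplier $j$ is
\[
s_{ij}=\sum_yb_{iy}\,q_{ijy}\frac{u_{ij}}{1+y}.
\]
It does not depend on the samples. The two constraints of \eqref{lp} give
\begin{equation}\label{eq:standing}
s_{ij}\le u_{ij}\sum_y\frac{b_{iy}\nu_{iy}}{1+y},\qquad
\sum_js_{ij}\le\sum_y\frac{y\,b_{iy}\nu_{iy}}{1+y}.
\end{equation}
Let $G_j(\rho)=\sum_is_{ij}\hat w_{ij}(r_{ij}-\rho)^+$, and let $\tau_j$ be the unique solution of $\tau_j=G_j(\tau_j)$. Since $\phi_{ij}\le\hat w_{ij}$,
\begin{equation}\label{eq:G}
\sum_{i,y}b_{iy}\mu_{ijy}(r_{ij}-\rho)^+\ \le\ G_j(\rho)\qquad\text{for every }\rho.
\end{equation}

\subsection{The inclusive model}\label{subsec:inclusive}

Since backlogs cannot be filtered, each supplier will use either her sample or her standing offers. We set
\[
\gamma=0.9,\qquad K=6.4,\qquad c=\tfrac{32}{37},\qquad\kappa=0.0248,\qquad b_{iy}=c\,\delta_{iy}/\kappa.
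\]

\begin{claim}\label{clm:inc}
For all $i,j,y$, we have $c\,\delta_{iy}\le0.0752$, $s_{ij}\le(1-c)u_{ij}$, and $\sum_ks_{ik}\le0.03$.
\end{claim}
\begin{proof}
Here $\sigma=0.59343\ldots$, $\psi(0)=0.08689\ldots$, and $\psi(\frac14)=-0.0015\ldots$. Since $\psi$ is convex and decreasing, Lemma~\ref{lem:crs} shows that $\delta_{iy}>0$ implies $y<1.6$ and
\[
\delta_{iy}+0.9\,\sigma N_i\ \le\ 0.0869\,(1-y/1.6).
\]
This gives the first bound. By the AM--GM inequality, it also gives
\[
b_{iy}\ \le\ \frac{c\cdot0.0869^2}{3.6\,\sigma\kappa}\cdot\frac{(1-y/1.6)^2}{N_i}\ \le\ 0.124\cdot\frac{(1-y/1.6)^2}{N_i}.
\]
Substitute this into \eqref{eq:standing}, and recall the definition of $N_i$. The second bound follows from $0.124<\frac5{37}$. The third follows from $y(1-y/1.6)^2\le\frac{6.4}{27}$ on $[0,1.6]$.
\end{proof}

\paragraph{Algorithm.} Each supplier is active with probability $0.9$ and \emph{idle} otherwise. Active suppliers sample configurations and announce prices with $\bar r_{ij}=r_{ij}$. For each customer, compute a solution $Y_{i\cdot}$ of \eqref{alloc}, and let $B_i=\sum_{j\text{ idle}}s_{ij}$. Output
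\[
x_{ij}=\begin{cases}(1-B_i/c)\,Y_{ij}&\text{if $j$ is active,}\\ s_{ij}\one\{r_{ij}>\tau_j\}&\text{if $j$ is idle.}\end{cases}
\]

\paragraph{Feasibility.} Let $\xi_i=1-B_i/c\in[0,1]$. Then
\[
1-\sum_jx_{ij}\ \ge\ 1-c+\xi_i\Big(c-\sum_jY_{ij}\Big)\ \ge\ \max\Big\{1-c,\ \xi_i\Big(1-\sum_jY_{ij}\Big)\Big\}.
\]
By Claim~\ref{clm:inc}, the first term of the maximum verifies the constraints of $P_i$ for idle suppliers. Since $Y_{i\cdot}\in P_i$, the second verifies them for active suppliers.

\begin{proof}[Proof of Theorem~\ref{thm:inc}]
An idle supplier earns at least $\tau_j$, by Lemma~\ref{lem:threshold}. By Lemma~\ref{lem:linear}, an active supplier earns at least
\[
\sum_ip_{ij}x_{ij}\ \ge\ \sum_ip_{ij}Y_{ij}-\frac1c\sum_ip_{ij}X_{ij}B_i.
\]
Conditional on her being active and on her sample, each other supplier is idle with probability $0.1$, so $B_i$ has expectation at most $0.003$. By \eqref{eq:served}, the expected total reward is therefore at least
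\begin{equation}\label{eq:inc_total}
\Big(c\sigma-\frac{0.9\cdot0.003}c\Big)\sum_jV_j\ +\ \sum_j\Big(0.1\,\tau_j-\sum_{i,y}c\,\delta_{iy}\mu_{ijy}r_{ij}\Big).
\end{equation}
Each term of the second sum is nonnegative. Indeed, by \eqref{eq:G} and Claim~\ref{clm:inc},
\begin{align*}
\sum_{i,y}c\,\delta_{iy}\mu_{ijy}r_{ij}
&\le\kappa\sum_{i,y}b_{iy}\mu_{ijy}(r_{ij}-\tau_j)^++\tau_j\sum_{i,y}c\,\delta_{iy}\mu_{ijy}\\
&\le\kappa\,G_j(\tau_j)+0.0752\,\tau_j\ =\ 0.1\,\tau_j.
\end{align*}
The coefficient of $\sum_jV_j$ in \eqref{eq:inc_total} exceeds $0.51323-0.00313=0.5101$. The theorem follows from Lemma~\ref{lem:solve} for a small enough constant $\eps$.
\end{proof}

\subsection{The customized model}\label{subsec:customized}

Now every supplier will use both her sample and her standing offers, and the platform decides between them after seeing her backlog. We set
\[
\gamma=1,\qquad K=11,\qquad\beta=\tfrac1{22},\qquad\eta=\tfrac1{44},
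\]
so that $(1-\beta)c=\frac78$. Let $\alpha=\frac78(1-\frac1e)=0.55310\ldots$ and $d_{iy}=\frac78\delta_{iy}$. The multipliers are
\[
b_{iy}=\frac\beta{(1+y)N_i}\quad\text{if }\delta_{iy}>0,\qquad b_{iy}=0\quad\text{otherwise.}
\]

\paragraph{Algorithm.} Every supplier samples a configuration and announces prices with $\bar r_{ij}=(r_{ij}-\tau_j)^+$. For each customer, compute a solution $Y_{i\cdot}$ of \eqref{alloc}. Output $x=s+(1-\beta)Y$.

\paragraph{Feasibility.} We have $\sum_yb_{iy}\nu_{iy}\le\beta$. By \eqref{eq:standing}, it follows that $\sum_ks_{ik}\le\beta$ and $s_{ij}\le u_{ij}(\beta-\sum_ks_{ik})$. Thus $s_{i\cdot}/\beta\in P_i$, and $x_{i\cdot}\in P_i$ by convexity.

\paragraph{The reward of one supplier.} Define
\[
\Gamma_j=\min_{\rho\ge\tau_j}\big\{G_j(\rho)+\eta(\rho-\tau_j)\big\}.
\]
The next lemma separates the reward due to the sample from the reward due to the standing offers.

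\begin{lemma}\label{lem:reward}
For every supplier $j$,
\[
(1+\eta)\,\E[F_j(x_{\cdot j})]\ \ge\ (1-\beta)\,\E\Big[\sum_ip_{ij}Y_{ij}\Big]+Q_j\tau_j+(1-Q_j)\Gamma_j.
\]
\end{lemma}
\begin{proof}
Fix the samples and $Y$, and omit the index $j$. Let $\tilde Y_i=(1-\beta)Y_i/(1-s_i)$. Since $s_i\le\beta$, we have $\tilde Y_i\le X_i$. Also, $x_i=\tilde Y_i+(1-\tilde Y_i)s_i$. The backlog can therefore be generated in three steps:
\begin{itemize}
\item Draw a set $C$ that contains each customer $i$ independently with probability $X_i$.
\item Keep each $i\in C$ with probability $\tilde Y_i/X_i$, obtaining $C'$.
\item Add each $i\notin C'$ with probability $s_i$.
\end{itemize}
Condition on $C$ and $C'$, and let $\rho$ solve
\begin{equation}\label{eq:rho}
\rho=\sum_{i\in C'}(1-s_i)w_i(r_i-\rho)^++G(\rho).
\end{equation}
Apply Lemma~\ref{lem:threshold}, taking $\tilde v_i=(1-s_i)w_i+s_i\hat w_i\le w_i$ for the customers in $C'$, who are surely present. It shows that the conditional expected reward is at least $\rho$. Since $\rho\ge G(\rho)$, we also have $\rho\ge\tau$.

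Write $\pi_i=\pi_i(C)$ and $\pi_0=\pi_0(C)$. We have three inequalities:
\begin{align*}
\pi_0\rho&\ \ge\ \sum_{i\in C'}(1-s_i)\pi_i(r_i-\rho)^++\pi_0G(\rho),\\
(1-\pi_0)\rho&\ \ge\ \sum_{i\in C'}(1-s_i)\pi_i(\rho-\tau)+(1-\pi_0)\tau,\\
\eta\rho&\ \ge\ \pi_0\,\eta(\rho-\tau).
\end{align*}
The first follows from \eqref{eq:rho} and $\pi_i\le w_i\pi_0$. The second uses $\sum_{i\in C}\pi_i=1-\pi_0$. Adding the three gives
\[
(1+\eta)\rho\ \ge\ \sum_{i\in C'}(1-s_i)\pi_i(r_i-\tau)^++(1-\pi_0)\tau+\pi_0\Gamma.
\]
Over the choice of $C$ and $C'$, the expectation of $(1-s_i)\pi_i\one\{i\in C'\}$ is $(1-\beta)Y_i\phi_i(X)$. After averaging over the samples as well, the expectation of $1-\pi_0$ is $Q$. The lemma follows.
\end{proof}

\paragraph{Covering the deficits.} Our multipliers were chosen to satisfy the following inequality.

\begin{claim}\label{clm:cust}
For all $i$, $y$, and $Q\in(0,1]$, we have $d_{iy}\le(1-\alpha)Q\,b_{iy}+\eta\,\frac{1-Q}Q$.
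\end{claim}
\begin{proof}
We may assume that $\delta_{iy}>0$. Here $\psi(0)=0.17333\ldots$ and $\psi(\frac12)=-0.0042\ldots$. Since $\psi$ is convex and decreasing, Lemma~\ref{lem:crs} gives $y<5.5$ and
\begin{equation}\label{eq:cust_linear}
d_{iy}+\alpha N_i+\eta\ \le\ 0.0276\,(5.5-y)+\eta\ \le\ 0.0276\,(6.4-y).
\end{equation}
By the AM--GM inequality, $(1+y)\big(\frac{6.4-y}3\big)^3\le1.85^4$. In addition,
\[
0.0276^3\cdot1.85^4\ <\ 2.5\cdot10^{-4}\ <\ \alpha(1-\alpha)\beta\eta.
\]
These two facts and a second use of AM--GM give
\[
0.0276\,(6.4-y)\ \le\ 3\Big(\frac{\alpha(1-\alpha)\beta\eta}{1+y}\Big)^{1/3}\ \le\ \alpha N_i+(1-\alpha)Q\,b_{iy}+\frac\eta Q.
\]
Combining this with \eqref{eq:cust_linear} proves the claim.
\end{proof}

\begin{lemma}\label{lem:cover}
For every supplier $j$,
\[
\sum_{i,y}d_{iy}\mu_{ijy}(r_{ij}-\tau_j)^+\ \le\ (1-\alpha)Q_j\tau_j+(1-Q_j)\Gamma_j.
\]
\end{lemma}
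\begin{proof}
Omit the index $j$. If $Q=0$, the left-hand side vanishes, so assume that $Q>0$. Let $\rho^*\ge\tau$ attain the minimum defining $\Gamma$, and let $d'_{iy}=(d_{iy}-(1-\alpha)Qb_{iy})^+$.

Claim~\ref{clm:cust} gives $d'_{iy}\le\eta(1-Q)/Q$. The same claim with $1$ in place of $Q$ gives $d_{iy}\le(1-\alpha)b_{iy}$, and hence $d'_{iy}\le(1-Q)b_{iy}$. Since $(r_i-\tau)^+\le(r_i-\rho^*)^++(\rho^*-\tau)$, we obtain
\[
d_{iy}(r_i-\tau)^+\ \le\ (1-\alpha)Q\,b_{iy}(r_i-\tau)^++(1-Q)\,b_{iy}(r_i-\rho^*)^++\eta\,\frac{1-Q}Q(\rho^*-\tau).
\]
Multiply by $\mu_{iy}$ and sum over $i$ and $y$. By \eqref{eq:G}, the result is at most
\[
(1-\alpha)Q\,G(\tau)+(1-Q)\big(G(\rho^*)+\eta(\rho^*-\tau)\big)=(1-\alpha)Q\tau+(1-Q)\Gamma.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cust}]
Sum Lemma~\ref{lem:reward} over all suppliers, and apply \eqref{eq:served} followed by Lemma~\ref{lem:cover}:
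\begin{align*}
(1+\eta)\sum_j\E[F_j(x_{\cdot j})]
&\ge\sum_j\Big(\sum_{i,y}(\alpha-d_{iy})\mu_{ijy}(r_{ij}-\tau_j)^++Q_j\tau_j+(1-Q_j)\Gamma_j\Big)\\
&\ge\alpha\sum_j\Big(\sum_{i,y}\mu_{ijy}(r_{ij}-\tau_j)^++Q_j\tau_j\Big)\ \ge\ \alpha\sum_jV_j.
\end{align*}
Since $\frac\alpha{1+\eta}=\frac{77}{90}(1-\frac1e)>0.5408$, the theorem follows from Lemma~\ref{lem:solve} for a small enough constant $\eps$.
\end{proof}

\subsection{Related results}\label{subsec:related}

Deficits arise only at light levels. When there are no such levels, standing offers are unnecessary.

\begin{corollary}\label{cor:large}
Suppose that every nonzero weight $u_{ij}$ is at least $U>0$. Then, in both models and for every fixed $\eps>0$, there is a randomized polynomial-time algorithm with ratio $\frac U{U+1}(1-\frac1e)-\eps$.
\end{corollary}
\begin{proof}
Take $\gamma=1$, $K=U$, and $\bar r_{ij}=r_{ij}$, and output $x=Y$. All levels are at least $K$, so all deficits vanish by Lemma~\ref{lem:crs}. The result follows from Lemma~\ref{lem:linear}, inequality~\eqref{eq:served}, and Lemma~\ref{lem:solve}, after rescaling $\eps$.
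\end{proof}

\section{Conclusions}

\paragraph{Is $1-\frac1e$ attainable?} The natural target is to match, for pairwise rewards, the ratio known for supplier-specific rewards. We have neither proved nor ruled out such a guarantee. Our parameters were chosen so that the calculations can be checked by hand, but tuning them will not close the gap. The scheme guarantees requests for the heaviest menus only a fraction $c(1-e^{-\gamma})$, which falls below $1-\frac1e$ as soon as any capacity is set aside for light menus.

\paragraph{Do the two models differ in approximability?} Lemma~\ref{lem:reward} relies on choosing a threshold after seeing the backlog. An inclusive counterpart would remove the need for idle suppliers and could narrow the gap between our two ratios.

\paragraph{Faster algorithms.} The rounding steps are simple, but Lemma~\ref{lem:solve} has a polynomial running time of very large degree. It would be useful to exceed $\frac12$ with a relaxation of practical size.

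\appendix

\section{Additional Proofs from Section~\ref{sec:relaxation}}\label{app:solve}

We replace $F_j$ by functions that a small dynamic program can track. A \emph{surrogate} is a function of configurations of the form
\[
\Phi(A)=\sum_{l=1}^L\Big(\prod_i\Pi_{li}(A_i)\Big)\Big(\Theta_l+\sum_i\Sigma_{li}(A_i)\Big),
\]
where $L=O_\eps(1)$, $0\le\Pi_{li}\le1$, $0\le\Sigma_{li}\le O_\eps(1)$, and $|\Theta_l|=O_\eps(n)$. A configuration $A$ of supplier $j$ is \emph{undominated} if $F_j(x)\le F_j(x^A)$ for all $0\le x\le x^A$.

\begin{lemma}\label{lem:surrogate}
In both models and for every supplier $j$, one can construct in polynomial time a family of surrogates such that:
\begin{enumerate}
\item $\Phi(A)\le F_j(x^A)$ for every member $\Phi$ and every configuration $A$.
\item For every undominated $A$, some member satisfies $\Phi(A)\ge(1-7\eps)F_j(x^A)-\eps/m$.
\end{enumerate}
\end{lemma}

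\subsection{Proof of Lemma~\ref{lem:solve}}

\paragraph{A good integral solution.} Take optimal menus $M^*$, with choice probabilities $x^*$. Let $y_i$ be the smallest level that is at least $\sum_{j\in M_i^*}u_{ij}$, and concentrate $\nu_i$ on $y_i$. Let supplier $j$ request level $y_i$ from each customer $i$ with $j\in M_i^*$. This solution is feasible for \eqref{lp}. Its arrival probabilities lie between $x^*/(1+\eps)$ and $x^*$, so its value is at least $\opt/(1+\eps)$ by Lemma~\ref{lem:linear}.

Since $F_j$ is multilinear, its maximum over a box is attained at a vertex. By withdrawing requests, we can therefore make every configuration undominated, without losing value or feasibility.

\paragraph{A flow formulation.} For each supplier and each of her surrogates, build a layered graph that processes the customers one at a time. A node records the $L$ partial products and the $L$ partial sums. An arc in layer $i$ is labeled by a value of $A_i$. It updates these $2L$ numbers and rounds them down to multiples of $\zeta$. Paths through the graph correspond to configurations, and the last node of a path determines $\Phi(A)$ up to an error of $O_\eps(n^2\zeta)$. For a suitable $\zeta$ with $1/\zeta=O_\eps(n^2m)$, this error is at most $\eps/m$ and the graph has polynomial size.

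Join the graphs of each supplier to a common source, and replace $\lambda_j$ by a unit flow from this source to the last layers. Then $q_{ijy}$ is the total flow on arcs of layer $i$ labeled $y$. As the objective, use the values read from the last nodes. The result is a linear program of polynomial size.

By item~2 of Lemma~\ref{lem:surrogate}, its optimum is at least $\frac{1-7\eps}{1+\eps}\opt-2\eps$. Decomposing an optimal flow into paths gives a feasible solution of \eqref{lp} with polynomial support. By item~1, its true value is smaller by at most $\eps$. Since $\opt\ge1$, the lemma follows.\qed

\subsection{Proof of Lemma~\ref{lem:surrogate}: The inclusive model}

Omit the index $j$ and write $x=x^A$. Give the outside option an exponential clock of rate $1$, and give each $i\in C^x$ an independent clock of rate $w_i$. The first clock to ring is distributed as the supplier's choice. Customer $i$ has not rung by time $t$ with probability $S_i(t)=1-x_i+x_ie^{-w_it}$. No clock has rung with probability $S(t)=e^{-t}\prod_iS_i(t)$.

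\paragraph{The family.} Let $t^*=\eps/(1+\sum_iw_i)$. Consider the grid consisting of $0$ and the points $t^*(1+\eps^2)^k$, $k\ge0$, up to the first one that exceeds $1/\eps$. For every sequence of grid points $0=t_0<t_1<\dots<t_L$ with $L\le\eps^{-2}$, include
\[
\Phi(A)=\sum_{l=1}^L\Big(\prod_iS_i(t_l)\Big)\sum_i\frac{e^{-t_l}\,r_ix_i\,(e^{-w_it_{l-1}}-e^{-w_it_l})}{\max\{S_i(t_l),\eps/2\}}.
\]
There are polynomially many such functions. Each numerator is at most $r_ix_i\int_0^\infty w_ie^{-(1+w_i)t}\,\mathrm dt=r_ix_i\hat w_i\le1$, so they are surrogates.

The term indexed by $(l,i)$ is at most $r_i$ times the probability that $i$ rings during $(t_{l-1},t_l]$ and no other clock rings by time $t_l$. Equality holds when $S_i(t_l)\ge\eps/2$. These events are disjoint, and in each of them customer $i$ is chosen. This proves item~1.

\paragraph{A good member.} We have $S(t)=\E[e^{-t(1+W)}]$, where $W$ is the total weight of $C^x$. Hence $S(t^*)\ge1-\eps$. Whenever $S(t)\ge\eps$, Jensen's inequality gives
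\[
S((1+\eps^2)t)\ \ge\ S(t)^{1+\eps^2}\ \ge\ (1-\eps)S(t).
\]
Let $t_l$ be the first grid point with $S(t_l)\le\max\{(1-\eps)S(t_{l-1}),\eps\}$, and stop once $S(t_L)\le\eps$. Since $S(t)\le e^{-t}$, these points exist, and $L\le\eps^{-2}$. Comparing $t_l$ with the preceding grid point shows that $S(t_l)\ge(1-\eps)^2S(t_{l-1})$ and $S_i(t_l)\ge S(t_l)\ge\eps/2$.

Given that $i$ rings first at some time in $(t_{l-1},t_l]$, no other clock rings by $t_l$ with probability at least $S(t_l)/S(t_{l-1})$. So $\Phi(A)$ is at least $(1-\eps)^2$ times the expected reward collected by time $t_L$.

By memorylessness, the expected reward collected later is $S(t_L)F(x')$, where $x'_i=x_ie^{-w_it_L}/S_i(t_L)\le x_i$. If $A$ is undominated, this is at most $\eps F(x)$. Therefore $\Phi(A)\ge(1-\eps)^3F(x)$.\qed

\subsection{Proof of Lemma~\ref{lem:surrogate}: The customized model}

Again omit $j$ and write $x=x^A$, noting that $F(x)\le n$. The family contains the zero function, which handles the case $F(x)<\eps/m$. It also contains one surrogate for each $V=n2^{-k}\ge\eps/m$, $k\ge0$, constructed as follows.

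\paragraph{Large and small customers.} Call $i$ \emph{large} if $\hat w_ir_i>V/\eps$, and \emph{small} otherwise. Let $C$ be the set of small customers in $C^x$, and define
\[
R=f(C),\qquad\Pi=\prod_{i\text{ large}}(1-x_i),\qquad\Sigma=\sum_{i\text{ large}}x_i\hat w_ir_i.
\]
Then
\begin{equation}\label{eq:sandwich}
\Pi\cdot(\Sigma+\E[R])\ \le\ F(x)\ \le\ \Sigma+\E[R].
\end{equation}
For the lower bound, consider the events that no large customer arrives and that exactly one does. For the upper bound, a large customer $i$ contributes at most $\hat w_ir_i$ to any assortment, and the small customers together contribute at most $R$.

\paragraph{The surrogate.} For $t>0$, let $J_t=\frac1t\sum_{i\in C}w_i(r_i-t)^+$. An assortment $T$ has reward at least $t$ exactly when $\sum_{i\in T}w_i(r_i-t)\ge t$. Hence $R\ge t$ if and only if $J_t\ge1$. It also follows that $J_t\ge1-\eps$ implies $R\ge(1-\eps)t$.

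By the Weierstrass approximation theorem, there is a polynomial $\chi$, depending only on $\eps$, such that
\[
\one\{z\ge1\}-\eps^3\ \le\ \chi(e^{-z})\ \le\ \one\{z\ge1-\eps\}\qquad\text{for all }z\ge0.
\]
Let $\Psi=\eps V\sum_{k=1}^{\eps^{-3}}\E[\chi(e^{-J_{k\eps V}})]$. Summing the last display over the thresholds $t=k\eps V$ gives
\begin{equation}\label{eq:Psi}
\E[\min\{R,V/\eps^2\}]-2\eps V\ \le\ \Psi\ \le\ \frac{\E[R]}{1-\eps}.
\end{equation}
For every integer $a\ge0$, independence gives
\[
\E[e^{-aJ_t}]=\prod_{i\text{ small}}\big(1-x_i+x_ie^{-aw_i(r_i-t)^+/t}\big).
\]
Thus $\Phi=\Pi\cdot(\Sigma+(1-\eps)\Psi)$ is a surrogate. Item~1 follows from \eqref{eq:sandwich} and \eqref{eq:Psi}.

\paragraph{A good member.} Choose $V$ with $F(x)\le V<2F(x)$. The arrival of a large customer yields a reward above $V/\eps$, so $\Pi\ge1-\eps$ by Markov's inequality.

We bound the tail of $R$ by the Efron--Stein inequality \citep[Thm.~3.1]{BLM}. It states that if $R$ is a function of independent variables and $R_i$ does not depend on the $i$-th of them, then $\mathrm{Var}(R)\le\sum_i\E[(R-R_i)^2]$. Take $R_i=f(C\setminus\{i\})$. Deleting $i$ from $T(C)$ shows that $0\le R-R_i\le\pi_i(C)r_i\le V/\eps$. Since $\sum_i\pi_i(C)r_i=R$ and $\E[R]\le V$, we get $\mathrm{Var}(R)\le V^2/\eps$, and hence $\E[R^2]\le2V^2/\eps$. Therefore,
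\[
\E[(R-V/\eps^2)^+]\ \le\ \frac{\eps^2}{4V}\,\E[R^2]\ \le\ \frac{\eps V}2.
\]
By \eqref{eq:Psi}, it follows that $\Psi\ge\E[R]-5\eps F(x)$. With \eqref{eq:sandwich}, we conclude that
\[
\Phi(A)\ \ge\ (1-\eps)^2(1-5\eps)F(x)\ \ge\ (1-7\eps)F(x).
\]
This proves item~2.\qed

\end{document}
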